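\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\begin{document}
\title[The exact value of the critical Adams supremum]{The exact value of the critical Adams supremum on $\R^N$ and nonexistence of extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best exponents in the Trudinger-Moser and Adams inequalities have been known for a long time, but much less is known about the values of the suprema. We compute the critical Adams supremum on $H^{N/2}(\R^N)$ in every dimension $N\ge4$. In dimension four the result is
\[
\sup_{\|\Delta u\|_2^2+\|u\|_2^2\le1}\int_{\R^4}\big(e^{32\pi^2u^2}-1\big)\,dx=32\pi^2 .
\]
We also prove that these suprema are not attained, in contrast with dimensions one and two and with bounded domains. This decides the extremal problem for the unperturbed inequality, which the threshold theorem of Chen, Lu and Zhu leaves open. Both results follow from one dilation invariant inequality, which contains the critical and the subcritical Adams inequalities with explicit constants. In large dimensions we also determine the exact threshold for the perturbed problem.
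\end{abstract}
\maketitle

\section{Introduction}

This section has three parts. Subsection 1.1 recalls what is known about the suprema and the extremal functions of the first order Trudinger-Moser inequalities. Subsection 1.2 does the same for the Adams inequalities, and Subsection 1.3 contains the new results. All functions in Sobolev spaces are real valued.

\subsection{Trudinger-Moser inequality}

Let $\sigma_N$ be the volume of the unit ball of $\R^N$ and let $\alpha_N=N(N\sigma_N)^{1/(N-1)}$. The best exponent in the limiting Sobolev embedding was found by Moser \cite{Mo}.

\medskip
\textbf{Theorem A.} \textit{Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain. Then}
\[
\sup_{u\in W_0^{1,N}(\Omega),\ \|\nabla u\|_N\le1}\ \frac1{|\Omega|}\int_\Omega\exp\big(\alpha|u|^{\frac N{N-1}}\big)\,dx
\]
\textit{is finite if and only if $\alpha\le\alpha_N$.}
\medskip

For $\alpha=\alpha_N$ the supremum is attained. This is due to Carleson and Chang \cite{CC} for balls, and to Flucher \cite{Fl} and Lin \cite{Lin} for general domains. No closed form is known for its value. For the disk, Li and Sun \cite{LiSun} recently showed with computer assistance that it lies between $4.4027320$ and $4.4027321$. An exact value is available in a related problem for holomorphic functions: Frank and Ivanisvili \cite{FI} proved that the best constant in the Chang-Marshall inequality is $e$.

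On the whole space, a constraint on the gradient alone allows only subcritical exponents, as Adachi and Tanaka showed \cite{AT}. Ruf \cite{R} recovered the critical exponent by using the full norm.

\medskip
\textbf{Theorem B.} \textit{The supremum}
\[
\sup_{\|\nabla u\|_2^2+\|u\|_2^2\le1}\int_{\R^2}\big(e^{\alpha u^2}-1\big)\,dx
\]
\textit{is finite if and only if $\alpha\le4\pi$, and it is attained for $\alpha=4\pi$.}
\medskip

Critical extremals also exist in $W^{1,N}(\R^N)$, by Li and Ruf \cite{LR}, and in $H^{1/2}(\R)$, by Mancini and Martinazzi \cite{MM}. Ishiwata \cite{I} found that the supremum in Theorem B is not attained when $\alpha>0$ is small, because maximizing sequences spread out and vanish. Other constraints are studied in \cite{IIW,LLZ2}, and uniqueness of the subcritical extremals in the plane is proved in \cite{CZZ}.

\subsection{Adams inequalities}

Adams \cite{A} extended Theorem A to derivatives of order $m<N$. When $N=2m$ his inequality has extremals on smooth bounded domains, by Lu and Yang \cite{LY} for $m=2$ and by DelaTorre and Mancini \cite{DM} for all $m$. Sharp versions on $\R^N$ were obtained by Ruf and Sani \cite{RS}, Lam and Lu \cite{LL}, and Fontana and Morpurgo \cite{FM}.

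We are concerned with the Hilbert space $H^{N/2}(\R^N)$. Write
\[
Du=(-\Delta)^{N/4}u,\qquad \beta_0=\frac{(2\pi)^N}{\sigma_N}.
\]
Then $\|Du\|_2=\|\nabla^mu\|_2$ when $N=2m$, and $\beta_0$ is the critical exponent. It equals $4\pi$ for $N=2$ and $32\pi^2$ for $N=4$. The critical and the subcritical suprema are
\begin{align*}
A_{a,b}&=\sup_{\|Du\|_2^a+\|u\|_2^b\le1}\int_{\R^N}\big(e^{\beta_0u^2}-1\big)\,dx, &&a,b>0,\\
ATA(\alpha)&=\sup_{u\ne0,\ \|Du\|_2\le1}\frac1{\|u\|_2^2}\int_{\R^N}\big(e^{\alpha u^2}-1\big)\,dx, &&0<\alpha<\beta_0.
\end{align*}
The critical Adams inequality states that $A_{2,2}<\infty$. The following is a special case of the equivalence theorems of Lam, Lu and Zhang \cite{LLZ}; see also \cite{CST} for the plane.

\medskip
\textbf{Theorem C.} \textit{Let $N=4$. Then $ATA(\alpha)$ is comparable to $(1-\alpha/\beta_0)^{-1}$ as $\alpha\uparrow\beta_0$, the supremum $A_{a,b}$ is finite exactly when $b\le2$, and}
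\[
A_{2,2}=\sup_{0<\alpha<\beta_0}\frac{\beta_0-\alpha}{\alpha}\,ATA(\alpha).
\]

This identity relates two unknown quantities and evaluates neither. The existence of extremals was studied by Chen, Lu and Zhu \cite{CLZ} through the perturbed problems
\[
S(\alpha)=\sup_{\|Du\|_2^2+\|u\|_2^2=1}\int_{\R^N}\big(e^{\beta_0u^2}-1-\alpha u^2\big)\,dx,\qquad\alpha<\beta_0 .
\]
Their result involves the Gagliardo-Nirenberg constant
\[
B_N=\sup_{u\ne0}\frac{\|u\|_4^4}{\|u\|_2^2\,\|Du\|_2^2}.
\]

\textbf{Theorem D.} \textit{Let $N=4$. There is a finite number $\alpha^*\ge\beta_0^2B_4/2$ such that $S(\alpha)$ is attained if $\beta_0-\alpha<\alpha^*$ and is not attained if $\beta_0-\alpha>\alpha^*$.}
\medskip

Higher even dimensions are treated in \cite{CLZ2}. The Adams inequality itself is the case $\alpha=0$, and Theorem D does not say on which side of the threshold it lies. Indeed, it is shown in \cite{CLZ} that the lower bound $\beta_0^2B_4/2$ lies between $\frac23\beta_0$ and $\frac{512}{729}\beta_0$, and the theorem gives no numerical upper bound for $\alpha^*$.

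\subsection{Our Main Results}

Our first result is a dilation invariant Adams inequality with explicit constants.

\begin{theorem}\label{main}
Let $N\ge4$. If $u\in H^{N/2}(\R^N)\setminus\{0\}$ and $\|Du\|_2<1$, then
\begin{equation}\label{strong}
\int_{\R^N}\big(e^{\beta_0u^2}-1-\beta_0u^2\big)\,dx<0.99\,\beta_0\,\frac{\|u\|_2^2\,\|Du\|_2^2}{1-\|Du\|_2^2}.
\end{equation}
In particular,
\begin{equation}\label{clean}
\int_{\R^N}\big(e^{\beta_0u^2}-1\big)\,dx<\frac{\beta_0\|u\|_2^2}{1-\|Du\|_2^2},
\end{equation}
and $ATA(\alpha)<\alpha/(1-\alpha/\beta_0)$ for every $0<\alpha<\beta_0$.
\end{theorem}

The factor $\beta_0$ on the right of \eqref{clean} cannot be lowered, as one sees by replacing $u$ by $\varepsilon u$ and letting $\varepsilon\to0$. For this reason Theorem \ref{main} determines the critical supremum.

\begin{theorem}\label{value}
Let $N\ge4$ and $0<a,b\le2$. Then
\[
A_{a,b}=\beta_0,
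\]
and this supremum is not attained. Every maximizing sequence $(u_n)$ satisfies $\|Du_n\|_2\to0$. Moreover, for every $\tau>0$,
\begin{equation}\label{bessel}
\sup_{\|(\tau I-\Delta)^{N/4}u\|_2\le1}\int_{\R^N}\big(e^{\beta_0u^2}-1\big)\,dx=\beta_0\tau^{-N/2},
\end{equation}
and this supremum is not attained either.
\end{theorem}

The constraint in \eqref{bessel} is the one used in \cite{RS,LL}. Together with Theorem B, Theorem \ref{value} settles the extremal problem for all integer orders in the Hilbert case:

\medskip
\textit{The critical Adams inequality on $H^m(\R^{2m})$ has an extremal function if and only if $m=1$. For $m\ge2$ its supremum is $(4\pi)^m\,m!$.}
\medskip

Inequality \eqref{clean} is false for $N=1,2$; see the remark after \eqref{gauss}. The only dimension that we do not decide is $N=3$, where the order is $3/2$.

The number $0.99$ in \eqref{strong} has not been optimized. It gives $\alpha^*\le0.99\,\beta_0$ in Theorem D. In large dimensions we can find the best constant.

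\begin{theorem}\label{large}
There is $N_0$ such that, for $N\ge N_0$, inequality \eqref{strong} holds with $0.99$ replaced by $\beta_0B_N/2$, and with no smaller number. For these $N$ we have $S(\alpha)=\beta_0-\alpha$ if and only if $\beta_0-\alpha\ge\beta_0^2B_N/2$, and in that case $S(\alpha)$ is not attained.
\end{theorem}

Blow-up analysis describes only sequences that lose compactness, whereas Theorem \ref{value} requires a bound for every function, with no loss in the constant. We first reduce the problem to radial functions on $\R^4$. When $\|Du\|_2^2\ge0.85$, we derive an explicit critical estimate from the logarithmic Hardy-Littlewood-Sobolev inequality. In the remaining range we bound the first fifteen terms of the exponential series, and we dispose of all the other terms by optimizing over the amplitude of $u$. No earlier Trudinger-Moser or Adams inequality is used in the proofs of Theorems \ref{main} and \ref{value}. The numerical steps are evaluations of explicit expressions, which can be checked on a pocket calculator.

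\section{Some lemmata}

Put $\nu=N/2$ and $V(x)=\sigma_N|x|^N$. If $w$ is radial, we write $w(v)$ for its value on the sphere $\{V=v\}$, so that $\int_{\R^N}w\,dx=\int_0^\infty w(v)\,dv$. With $\widehat u(\xi)=\int e^{-2\pi ix\cdot\xi}u(x)\,dx$, set
\[
E(u)=\frac{\|Du\|_2^2}{\beta_0}=\int_{\R^N}V|\widehat u|^2\,d\xi,\qquad Q(u)=E(u)+\|u\|_2^2 .
\]
For $u\ne0$ and integers $k\ge1$ define
\[
c_k(u)=\frac{\|u\|_{2k}^{2k}}{k!\,\|u\|_2^2\,E(u)^{k-1}}.
\]
These numbers are unchanged if $u$ is dilated or multiplied by a nonzero constant, and $c_1=1$. Expanding the exponential gives
\begin{equation}\label{expand}
\int_{\R^N}\big(e^{\beta_0u^2}-1\big)\,dx=\beta_0\|u\|_2^2\sum_{k\ge1}c_k(u)\,\|Du\|_2^{2(k-1)} .
\end{equation}
Since $E$ is dilation invariant, a multiple of a dilate of $u$ can be given any positive values of $E$ and $\|\cdot\|_2$. For $0<t<1$ let $u_t$ be such a function with $E(u_t)=t$ and $\|u_t\|_2^2=1-t$. Then
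\begin{equation}\label{ut}
Q(u_t)=1,\qquad\frac1{k!}\|u_t\|_{2k}^{2k}=(1-t)\,c_k(u)\,t^{k-1}.
\end{equation}

The mean of $e^{2\pi ix\cdot\xi}$ over the sphere $\{V(\xi)=\lambda\}$ is $j_N(\lambda V(x))$, where
\begin{equation}\label{jN}
j_N(\eta)=\Gamma(\nu)\Big(\frac2z\Big)^{\nu-1}J_{\nu-1}(z),\qquad\eta=\frac{(z/2)^{2\nu}}{\Gamma(\nu+1)^2}.
\end{equation}
Hence $|j_N|\le1$. A radial $w\in H^{N/2}(\R^N)$, $N\ge2$, is continuous away from the origin and is given there by the absolutely convergent integral
\begin{equation}\label{hankel}
w(v)=\int_0^\infty\widehat w(\lambda)\,j_N(\lambda v)\,d\lambda .
\end{equation}
We refer to \cite{W} for the classical facts on Bessel functions used below.

Let $u^\sharp$ be the function whose Fourier transform is the symmetric decreasing rearrangement of $|\widehat u|$. It is real and radial. The Fourier rearrangement principle of Lenzmann and Sok \cite{LS} states that
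\[
\|u^\sharp\|_2=\|u\|_2,\qquad E(u^\sharp)\le E(u),\qquad\|u^\sharp\|_{2k}\ge\|u\|_{2k}.
\]
The last inequality requires $\widehat u\in L^{2k/(2k-1)}$, which holds on $H^{N/2}$ by H\"older's inequality. Thus
\begin{equation}\label{sharp}
c_k(u)\le c_k(u^\sharp)\qquad\text{for all }k .
\end{equation}

\begin{lemma}\label{reduce}
Let $N\ge4$ and $u\in H^{N/2}(\R^N)\setminus\{0\}$. There is a radial $w\in H^2(\R^4)\setminus\{0\}$ with $c_k(u)\le c_k(w)$ for all $k$.
\end{lemma}

\begin{proof}
By \eqref{sharp} we may assume that $u$ is radial. Let $w$ be the radial function on $\R^4$ with $w(v)=u(v)$. The linear map $u\mapsto w$ preserves every $L^q$ norm, so it suffices to show that $E(w)\le E(u)$. Points have zero $H^{N/2}$ capacity, so by density we may assume $u\in C_c^\infty(\R^N\setminus\{0\})$.

The Mellin transform $M(s)=\int_0^\infty u(v)v^{s-1}dv$ is entire and decays rapidly in vertical strips. For $0<\operatorname{Re}s<1$, the Fourier transform of $V^{-s}$ is $\mu_\nu(s)V^{s-1}$, where
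\[
\mu_\nu(s)=\Gamma(\nu+1)^{2s-1}\,\frac{\Gamma(\nu-\nu s)}{\Gamma(\nu s)} .
\]
This function is holomorphic in $\operatorname{Re}s<1$ and grows polynomially in vertical strips. We take the Fourier transform of the Mellin inversion formula on $\operatorname{Re}s=\frac12$ and move the line to $\operatorname{Re}s=0$. This gives
\[
\lambda\,\widehat u(\lambda)=\frac1{2\pi}\int_\R M(ir)\mu_\nu(ir)\lambda^{ir}\,dr .
\]
By Plancherel's theorem in the variable $\log\lambda$,
\[
E(u)=\frac1{2\pi}\int_\R|M(ir)|^2|\mu_\nu(ir)|^2\,dr .
\]
The product formula for the Gamma function gives, with $y=\nu|r|$,
\[
|\mu_\nu(ir)|^2=r^2\left|\frac{\Gamma(\nu+iy)}{\Gamma(\nu)\Gamma(1+iy)}\right|^2=r^2\prod_{n\ge0}\frac{1+y^2/(1+n)^2}{1+y^2/(\nu+n)^2}.
\]
For $\nu\ge1$ each factor is nondecreasing in $y$ and in $\nu$. Hence $|\mu_\nu(ir)|\ge|\mu_2(ir)|$ for $\nu\ge2$. Since $u$ and $w$ have the same Mellin transform, $E(w)\le E(u)$.
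\end{proof}

In the next two lemmas $N=4$. We write $j=j_4$, so that $j(\eta)=2J_1(z)/z$ with $\eta=z^4/64$, and $j(\eta)=O(\eta^{-3/8})$ at infinity. Averaging $0\le1-\cos\theta\le\theta^2/2$ over the sphere gives
\begin{equation}\label{jbound}
0\le1-j(\eta)\le z^2/8=\sqrt\eta .
\end{equation}
Let $G\in L^2(\R^4)$ be the function with $\widehat G=(1+V)^{-1}$. With Euler's constant $\gamma$, put
\[
\kappa=\tfrac14e^{2-4\gamma}=0.18357\ldots,\qquad\kappa_0=\log(\pi^2\kappa)=0.5943\ldots .
\]

\begin{lemma}\label{green}
We have $G(v)=\log(\kappa/v)+R(v)$, where
\[
R(v)=\int_0^\infty\frac{1-j(\lambda v)}{\lambda(1+\lambda)}\,d\lambda .
\]
The function $R$ is subharmonic on $\R^4$, and
\[
0\le R(v)\le\pi\sqrt v,\qquad|G(v)|\le\frac\pi{4\sqrt v}.
\]
\end{lemma}

\begin{proof}
By Fourier inversion,
\[
G(v)=\int_0^\infty\frac{j(\lambda v)}{1+\lambda}\,d\lambda=\int_0^\infty\Big(j(\lambda v)-\frac1{1+\lambda}\Big)\frac{d\lambda}\lambda+R(v).
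\]
For small $s>0$, the formula for the Mellin transform of $J_1$ gives
\[
\int_0^\infty\Big(j(\lambda v)-\frac1{1+\lambda}\Big)\lambda^{s-1}d\lambda=\frac{(4v)^{-s}\,\Gamma(1+2s)}{s\,\Gamma(2-2s)}-\frac\pi{\sin\pi s}.
\]
As $s\to0$ this tends to $-\log(4v)+2-4\gamma=\log(\kappa/v)$. The bounds for $R$ follow from \eqref{jbound} and $\int_0^\infty\lambda^{-1/2}(1+\lambda)^{-1}d\lambda=\pi$.

We have $-\Delta_x\,j(\lambda V(x))=4\sqrt2\,\pi\sqrt\lambda\,j(\lambda V(x))$, and we may differentiate $R$ twice under the integral sign. Changing the variable to $z$, we see that $\Delta R$ on $\{V=v\}$ is a positive multiple of
\[
\int_0^\infty\frac{J_1(z)}{64v+z^4}\,dz=\int_0^\infty\frac{4z^3\,(1-J_0(z))}{(64v+z^4)^2}\,dz\ge0 .
\]

Finally, $\int_0^\eta j=\sqrt\eta\,J_2(z)$. The successive maxima of $|J_2|$ decrease and the first one is $0.486\ldots$ (see \cite[\S15.31]{W} and \cite[Table 9.5]{AS}), so $|J_2|\le\frac12$. Integration by parts gives
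\[
|G(v)|=\left|\int_0^\infty\frac{j(\eta)}{v+\eta}\,d\eta\right|\le\frac12\int_0^\infty\frac{\sqrt\eta}{(v+\eta)^2}\,d\eta=\frac\pi{4\sqrt v}.\qedhere
\]
\end{proof}

Let $\mathcal H$ be the space of radial functions in $H^2(\R^4)$, with the inner product $\langle\cdot,\cdot\rangle$ associated with $Q$. Define $k_v\in\mathcal H$ by $\widehat{k_v}(\lambda)=j(\lambda v)/(1+\lambda)$. By \eqref{hankel}, $w(v)=\langle w,k_v\rangle$ for $w\in\mathcal H$. Put
\[
K(v,v')=\langle k_v,k_{v'}\rangle,\qquad g(v)=\log\frac\kappa v-1+2\pi\sqrt v,
\]
and let $L(v,v')$ be the mean of $\log\big(\kappa/V(x-x')\big)$ over $V(x)=v$, $V(x')=v'$.

\begin{lemma}\label{radial}
The following hold.
\begin{enumerate}
\item[(i)] $K(v,v')\le L(v,v')+\pi\sqrt v+\pi\sqrt{v'}$, and $K(v,v)\le g(v)$.
\item[(ii)] If $0<v'\le v\le\pi^{-2}$, then $G(v)-1\le K(v,v')\le G(v)$.
\item[(iii)] If $w\in\mathcal H$, then $w(v)^2\le\big(E(w)\|w\|_2^2/v\big)^{1/2}$.
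\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry let $v'\le v$. The function $k_{v'}$ is the convolution of $G$ with the uniform probability measure on $\{V=v'\}$. Thus $K(v,v')=L(v,v')+\bar R$, where $\bar R$ is the mean of $R(x-x')$ over $V(x')=v'$, for a fixed $x$ with $V(x)=v$.

The function $\log|x|$ is biharmonic on $\R^4\setminus\{0\}$ and its Laplacian is $2|x|^{-2}$. Its mean over the sphere with center $x$ and radius $r\le|x|$ is therefore $\log|x|+r^2/(4|x|^2)$. Hence
\[
L(v,v')=\log(\kappa/v)-\sqrt{v'/v}.
\]
The mean of $j(\lambda V(x-x'))$ is $j(\lambda v)j(\lambda v')$. Using the subharmonicity of $R$ for the lower bound, we get
\[
0\le\bar R-R(v)=\int_0^\infty\frac{j(\lambda v)\,(1-j(\lambda v'))}{\lambda(1+\lambda)}\,d\lambda\le R(v')\le\pi\sqrt{v'} .
\]
This proves (i). It also shows that
\[
-\sqrt{v'/v}\le K(v,v')-G(v)\le-\sqrt{v'/v}+\pi\sqrt{v'},
\]
which gives (ii).

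For (iii), note that $\int_0^\infty j(\eta)^2\eta^{-1/2}d\eta=2\int_0^\infty J_1(z)^2z^{-1}dz=1$. By \eqref{hankel} and two applications of the Cauchy-Schwarz inequality,
\[
w(v)^2\le v^{-1/2}\int_0^\infty\sqrt\lambda\,|\widehat w(\lambda)|^2d\lambda\le v^{-1/2}E(w)^{1/2}\|w\|_2.\qedhere
\]
\end{proof}

We shall use three sharp inequalities. Let $k\ge2$ and $p=2k/(2k-1)$. Beckner's form of the Hausdorff-Young inequality \cite{B1} states that, on $\R^N$,
\begin{equation}\label{HY}
\|u\|_{2k}^{2k}\le b_k^{\nu}\,\|\widehat u\|_p^{2k},\qquad b_k=\frac1{2k}\Big(1+\frac1{2k-1}\Big)^{2k-1}.
\end{equation}
Lieb's sharp Hardy-Littlewood-Sobolev inequality \cite{Lieb} on $\R^4$, written in terms of $V$, states that for $0<s<1$
\begin{equation}\label{HLS}
\iint\frac{|f(x)||f(x')|}{V(x-x')^s}\,dx\,dx'\le H_s\|f\|_{2/(2-s)}^2,\qquad H_s=\frac{3^{-s}}{(1-s)(1-\frac23s)}.
\end{equation}
Its derivative at $s=0$ is the logarithmic inequality of Carlen and Loss \cite{CL} and Beckner \cite{B2}: for a bounded probability density $\rho$ on $\R^4$ with compact support,
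\begin{equation}\label{logHLS}
\iint\rho(x)\rho(x')\log\frac\kappa{V(x-x')}\,dx\,dx'\le\int\rho\log\rho\,dx+\log\ell,
\end{equation}
where
\[
\ell=\tfrac13\kappa e^{5/3}<0.324 .
\]

Part (i) of the next lemma follows the use of Beckner's method in \cite{CLZ}, where the bound $512/729$ already appears.

\begin{lemma}\label{moments}
Let $u\in H^{N/2}(\R^N)\setminus\{0\}$.
\begin{enumerate}
\item[(i)] For all $N$ and all $k\ge2$, $c_k(u)\le b_k^\nu\,k^k/k!$. In particular, if $N=4$, then $c_2(u)\le\frac{512}{729}<0.7024$ and $c_3(u)<0.774$.
\item[(ii)] If $N=4$ and $4\le k\le15$, then $c_k(u)\le0.99\big(1+\frac1{20}(k-6)_+\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\|f\|_{2k}^{2k}\le M\,Q(f)^k$ for all $f\in H^{N/2}$. Then \eqref{ut} with $t=1-1/k$ gives
\begin{equation}\label{scale}
c_k(u)\le\frac{k^k}{(k-1)^{k-1}}\cdot\frac M{k!}.
\end{equation}

(i) By H\"older's inequality,
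\[
\|\widehat f\|_p^{2k}\le Q(f)^k\Big(\int_0^\infty(1+\lambda)^{-\frac k{k-1}}d\lambda\Big)^{k-1}=(k-1)^{k-1}Q(f)^k .
\]
Now apply \eqref{HY} and \eqref{scale}.

(ii) Let $m_k=\sup_{v>0}v|G(v)|^k$, so that $|G|\le m_k^{1/k}V^{-1/k}$. For $\varphi\in C_c^\infty(\R^4)$, the Cauchy-Schwarz inequality and \eqref{HLS} give
\[
\Big(\int f\varphi\Big)^2\le Q(f)\iint G(x-x')\varphi(x)\varphi(x')\,dx\,dx'\le Q(f)\,m_k^{1/k}H_{1/k}\|\varphi\|_p^2 .
\]
By duality, \eqref{scale} holds with $M=m_kH_{1/k}^k$. We claim that
\begin{equation}\label{mk}
m_k\le\kappa\,(k/e)^k\,e^{y_k}\quad\text{for }k\ge4,\qquad\text{where }y_k=2.1\,e^{-k/2}.
\end{equation}

Write $y=\pi\sqrt v$. If $y\ge2$, Lemma \ref{green} gives
\begin{equation}\label{far}
v|G(v)|^k\le\frac4{\pi^2}\Big(\frac{\pi^2}8\Big)^k .
\end{equation}
This is smaller than the right side of \eqref{mk}. For $k=4$ the two numbers are $0.93\ldots$ and $1.14\ldots$. For $k\ge5$ we have $(8k/(e\pi^2))^k\ge1.4^5>4/(\pi^2\kappa)$.

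If $0<y\le2$, then $-1\le G(v)\le h(y)$, where $h(y)=\kappa_0-2\log y+y\ge1$. Hence
\[
v|G(v)|^k\le\pi^{-2}y^2h(y)^k=\kappa\,e^y\,h(y)^ke^{-h(y)} .
\]
The derivative of the right side has the sign of the convex function
\[
\chi(y)=\kappa_0-2\log y+(1+k/2)y-k .
\]
Moreover $\chi(y_k)\le\kappa_0-2\log2.1+3y_4<0$. So the maximum of the right side on $(0,2]$ is taken either at some $y<y_k$ or at $y=2$. In the first case we use $h^ke^{-h}\le(k/e)^k$. In the second case the bound in \eqref{far} applies, because $h(2)<\pi^2/8$. This proves \eqref{mk}.

It follows that $c_k(u)\le C_k$, where
\[
C_k=\frac\kappa3\cdot\frac{k^k}{(k-1)^{k-1}}\Big(1-\frac1k\Big)^{-k}\Big(1-\frac2{3k}\Big)^{-k}\,\frac{k^ke^{-k}}{k!}\,\exp\big(2.1\,e^{-k/2}\big).
\]
Evaluating this expression gives the following upper bounds, which imply (ii):
\[
\begin{array}{c|cccccc}
k&4&5&6&7&8&9\\
C_k\le&0.988&0.973&0.987&1.02&1.06&1.11\\ \hline
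k&10&11&12&13&14&15\\
C_k\le&1.15&1.20&1.25&1.29&1.34&1.38
\end{array}
\]
\end{proof}

\section{The exact value of the critical supremum and bounds for the subcritical ones}

In this section we prove Theorems \ref{main} and \ref{value}. The numbers $C_k$ grow like $\sqrt k$, so termwise bounds cannot give \eqref{strong} when $\|Du\|_2$ is close to $1$. We treat this range first.

\subsection{An explicit critical estimate on $\R^4$}

The next lemma bounds the exponential integral over a ball in terms of the value of the function on the boundary of that ball. It plays the role of the tail estimate of Carleson and Chang \cite{CC}. The idea of applying such an estimate at the first point where the function reaches a barrier also comes from their paper.

\begin{lemma}\label{tail}
Let $w\in\mathcal H$, $Q(w)\le1$ and $0<v_0\le\pi^{-2}$. Then
\[
|w(v_0)|\int_0^{v_0}e^{w(v)^2-2\pi\sqrt v}\,dv\le\ell\Big(\sqrt{g(v_0)}+\frac1{\sqrt\pi}\Big).
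\]
\end{lemma}

\begin{proof}
We may assume $w(v_0)\ne0$. Fix $\zeta\in\R$ and $0<\varepsilon<v_0$, and put
\[
Z=\int_\varepsilon^{v_0}e^{2\zeta w(v)-2\pi\sqrt v}\,dv,\qquad\rho(v)=\frac1Z\,e^{2\zeta w(v)-2\pi\sqrt v}\,\mathbf 1_{[\varepsilon,v_0]}(v).
\]
Then $\rho$ is a bounded radial probability density on $\R^4$. Let $k_\rho=\int k_v\,\rho(v)\,dv\in\mathcal H$. By Lemma \ref{radial}(i) and \eqref{logHLS},
\begin{align*}
Q(k_\rho)&\le\int\rho\log\rho\,dv+2\pi\int\sqrt v\,\rho\,dv+\log\ell\\
&=2\zeta\langle w,k_\rho\rangle-\log Z+\log\ell .
\end{align*}
Since $Q(w)\le1$, it follows that
\[
Q(\zeta w-k_\rho)\le\zeta^2-\log Z+\log\ell .
\]
By Lemma \ref{radial}(ii), the number $\langle k_\rho,k_{v_0}\rangle$ lies in the interval $I=[G(v_0)-1,G(v_0)]$, which does not depend on $\zeta$ or $\varepsilon$. Therefore
\[
Q(\zeta w-k_\rho)\ge\frac{\langle\zeta w-k_\rho,k_{v_0}\rangle^2}{K(v_0,v_0)}\ge\frac{\operatorname{dist}(\zeta w(v_0),I)^2}{g(v_0)} .
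\]
Combining the two estimates and letting $\varepsilon\to0$, we obtain
\[
\int_0^{v_0}e^{2\zeta w(v)-\zeta^2-2\pi\sqrt v}\,dv\le\ell\,\exp\Big(-\frac{\operatorname{dist}(\zeta w(v_0),I)^2}{g(v_0)}\Big).
\]
Now integrate over $\zeta\in\R$. On the left, $\int e^{2\zeta w-\zeta^2}d\zeta=\sqrt\pi\,e^{w^2}$. Since $I$ has length one, the integral of the right side is $\ell\,(1+\sqrt{\pi g(v_0)})/|w(v_0)|$.
\end{proof}

Let $T(s)=1+s+s^2/2+s^3/6$ and $\Phi(s)=e^s-T(s)=\sum_{k\ge4}s^k/k!$.

\begin{lemma}\label{critical}
If $w\in\mathcal H$, $Q(w)=1$ and $E(w)\ge0.85$, then
\[
\int_{\R^4}\Phi(w^2)\,dx\le0.663 .
\]
\end{lemma}

\begin{proof}
\textit{Step 1.} We show that
\begin{equation}\label{weight}
\Phi(w(v)^2)\le1.006\,e^{w(v)^2-2\pi\sqrt v}\qquad\text{for }0<v\le\pi^{-2}.
\end{equation}
Write $y=\pi\sqrt v\in(0,1]$ and $g=g(v)=\kappa_0-1-2\log y+2y$. Then $g\ge\kappa_0+1>1.59$, and $e^{-g}=qy^2e^{-2y}$ with $q=e^{1-\kappa_0}>1.44$. The function $e^{-s}\Phi(s)$ is increasing for $s\ge0$, and $w(v)^2\le K(v,v)\le g$. So it suffices to show that
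\[
\psi:=e^{2y}e^{-g}\Phi(g)=e^{2y}-qy^2T(g)\le1.006 .
\]

Suppose first that $g\ge8$. Then $T(g)\ge126$. Since $e^{2y}\le1+2y+4.4y^2$ on $[0,1]$, we get
\[
\psi\le1+2y-177y^2\le1+\tfrac1{177}<1.006 .
\]

Suppose next that $g\le8$. The derivative of $T(s)e^{-s/2}$ has the sign of $1+s+s^2/2-s^3/6$, so this function first increases and then decreases on $(0,\infty)$. It exceeds $2$ at $s=1.59$ and at $s=8$. Hence $T(g)\ge2e^{g/2}=2e^y/(\sqrt q\,y)$, and
\[
\psi\le e^{2y}-2\sqrt q\,ye^y=1+2e^y(\sinh y-\sqrt q\,y)\le1,
\]
because $\sinh y\le1.2y$ on $[0,1]$. This proves \eqref{weight}.

\textit{Step 2.} We estimate the integral over $\{V\le\pi^{-2}\}$. There $g(v)\le\log(\kappa/v)+1$. Since $\kappa e^{1+3/\pi}<1.3$, we have
\[
\Big(\sqrt{g(v)}+\frac1{\sqrt\pi}\Big)^2\le\frac43\Big(g(v)+\frac3\pi\Big)\le\frac43\log\frac{1.3}v .
\]
Let $v_0$ be the largest $v\in(0,\pi^{-2}]$ such that $w(v)^2\ge\frac25\log(1.3/v)$, and let $v_0=0$ if there is no such $v$. By \eqref{weight} and Lemma \ref{tail},
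\[
\int_0^{v_0}\Phi(w^2)\,dv\le1.006\,\ell\,\sqrt{10/3}<0.5952 .
\]
By the choice of $v_0$,
\[
\int_{v_0}^{\pi^{-2}}\Phi(w^2)\,dv\le\int_0^{1.3}\Phi\Big(\frac25\log\frac{1.3}v\Big)dv=1.3\sum_{k\ge4}\Big(\frac25\Big)^k<0.0555 .
\]

\textit{Step 3.} If $v\ge\pi^{-2}$, Lemma \ref{radial}(iii) gives $w(v)^2\le\pi\sqrt{0.85\cdot0.15}<1.13$. Since $\Phi(s)/s$ is increasing,
\[
\int_{\pi^{-2}}^\infty\Phi(w^2)\,dv\le\frac{\Phi(1.13)}{1.13}\,\|w\|_2^2\le0.077\cdot0.15<0.012 .
\]
The sum of the three bounds is less than $0.663$.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{value}}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{expand}, inequality \eqref{strong} follows from
\begin{equation}\label{goal}
\sum_{k\ge2}c_k(u)\,t^{k-1}<0.99\,\frac t{1-t}\qquad\text{for }0<t<1 .
\end{equation}
By Lemma \ref{reduce} we may assume that $N=4$ and $u\in\mathcal H$. Write $c_k=c_k(u)$.

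Let first $0.85\le t<1$. We apply Lemma \ref{critical} to $u_t$, and use \eqref{ut} and Lemma \ref{moments}(i):
\begin{align*}
\frac{1-t}t\sum_{k\ge2}c_kt^{k-1}&=c_2(1-t)+c_3\,t(1-t)+\frac1t\int_{\R^4}\Phi(u_t^2)\,dx\\
&\le0.7024\cdot0.15+0.774\cdot0.1275+0.78<0.985 .
\end{align*}
This proves \eqref{goal} in this range. It also shows that the series converges for $|t|<1$.

For the remaining range, put $d_1=1$ and $d_k=c_k/0.99$ for $k\ge2$, and let
\[
P(t)=\sum_{k\ge1}d_kt^{k-1},\qquad f(t)=(1-t)P(t).
\]
Inequality \eqref{goal} says that $f(t)<1$. Suppose that it fails somewhere in $(0,0.85)$. Since $f(0)=1$ and $f(0.85)<1$, the maximum of $f$ on $[0,0.85]$ is then taken at an interior point $t$. At this point
\[
P(t)\ge\frac1{1-t},\qquad P'(t)=\frac{P(t)}{1-t}.
\]
As $t/(1-t)<15$, it follows that
\begin{align*}
\sum_{k\ge1}(16-k)\,d_kt^{k-1}&=15P(t)-tP'(t)=P(t)\Big(15-\frac t{1-t}\Big)\\
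&\ge\frac1{1-t}\Big(15-\frac t{1-t}\Big)=\sum_{k\ge1}(16-k)\,t^{k-1}.
\end{align*}
Thus
\begin{equation}\label{stationary}
\sum_{k\ge2}(16-k)(d_k-1)\,t^{k-1}\ge0 .
\end{equation}
By Lemma \ref{moments},
\[
d_2\le0.71,\qquad d_3\le0.79,\qquad d_k\le1+\tfrac1{20}(k-6)_+\quad(4\le k\le15).
\]
For $k\ge16$ we use only $d_k\ge0$, which gives $(16-k)(d_k-1)\le k-16$. Therefore \eqref{stationary} implies
\begin{equation}\label{absurd}
4.06\,t+2.73\,t^2\le\frac1{20}\sum_{n=1}^9n(10-n)\,t^{n+5}+\frac{t^{16}}{(1-t)^2}.
\end{equation}
After division by $t^2$, the left side decreases in $t$ and the right side increases. So \eqref{absurd} also holds at $t=0.85$. But there the left side exceeds $5.42$, while the two terms on the right are less than $1.73$ and $3.31$. This contradiction proves \eqref{goal}, and hence \eqref{strong}.

Adding $\beta_0\|u\|_2^2$ to both sides of \eqref{strong} gives \eqref{clean}. Finally, let $t=\alpha/\beta_0$ and $\|Du\|_2\le1$. Applying \eqref{strong} to $\sqrt t\,u$ and taking the supremum, we get
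\[
ATA(\alpha)\le\alpha\Big(1+0.99\,\frac t{1-t}\Big)<\frac\alpha{1-t}.\qedhere
\]
\end{proof}

We now pass to the critical suprema.

\begin{proof}[Proof of Theorem \ref{value}]
Let $\mu>0$, $u\ne0$ and $\|Du\|_2^2+\mu\|u\|_2^2\le1$. Then $0<\|Du\|_2<1$, and \eqref{strong} gives
\begin{equation}\label{deficit}
\int_{\R^N}\big(e^{\beta_0u^2}-1\big)\,dx<\frac{\beta_0}\mu\Big(1-\frac{\|Du\|_2^2}{100}\Big).
\end{equation}

If $a,b\le2$, the constraint $\|Du\|_2^a+\|u\|_2^b\le1$ implies $\|Du\|_2^2+\|u\|_2^2\le1$. So \eqref{deficit} holds with $\mu=1$. On the other hand, for each $0<\varepsilon<1$ there is $u$ with $\|Du\|_2^a=\varepsilon$ and $\|u\|_2^b=1-\varepsilon$. Its integral is at least $\beta_0\|u\|_2^2=\beta_0(1-\varepsilon)^{2/b}$. Hence $A_{a,b}=\beta_0$. By \eqref{deficit}, this value is not attained, and $\|Du_n\|_2\to0$ along every maximizing sequence.

Since $(\tau+s)^{N/2}\ge\tau^{N/2}+s^{N/2}$ for $s\ge0$, every nonzero function admissible in \eqref{bessel} satisfies \eqref{deficit} with $\mu=\tau^{N/2}$. For the lower bound, fix $\varphi\in C_c^\infty(\R^N)$ with $\|\varphi\|_2=1$ and let $\varphi_\varepsilon(x)=\varepsilon^{N/2}\varphi(\varepsilon x)$. Then $n_\varepsilon=\|(\tau I-\Delta)^{N/4}\varphi_\varepsilon\|_2$ tends to $\tau^{N/4}$ as $\varepsilon\to0$. The function $\varphi_\varepsilon/n_\varepsilon$ is admissible, and its integral is at least $\beta_0n_\varepsilon^{-2}$. This completes the proof.
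\end{proof}

\section{The best constant in large dimensions and the threshold for the perturbed problem}

In this section we prove Theorem \ref{large}. Put
\[
\theta_N=\sup_{u\ne0}c_2(u)=\beta_0B_N/2 .
\]
For the Gaussian $u(x)=e^{-\pi|x|^2}$ we have $\|u\|_2^2=2^{-\nu}$, $\|u\|_4^4=4^{-\nu}$ and $E(u)=\Gamma(\nu+\frac12)/(2\sqrt\pi\,\Gamma(\nu+1))$. Thus
\begin{equation}\label{gauss}
\theta_N\ge2^{-\nu}\,\frac{\sqrt\pi\,\Gamma(\nu+1)}{\Gamma(\nu+\frac12)}\ge2^{-\nu}.
\end{equation}

We remark that the middle expression exceeds $1$ for $N=1$ and equals $1$ for $N=2$. In the plane the Gaussian does not solve the Euler-Lagrange equation of $c_2$. Hence $\theta_1,\theta_2>1$, and \eqref{expand} shows that \eqref{clean} fails in these two dimensions for suitable $u$ with $\|Du\|_2$ small.

In large dimensions, the terms with $k\ge3$ are exponentially smaller than $\theta_N$. Below, $C$ denotes absolute constants.

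\begin{lemma}\label{higher}
For all sufficiently large $N$, all $u\in H^{N/2}(\R^N)\setminus\{0\}$ and all $0<t<1$,
\[
\sum_{k\ge3}c_k(u)\,t^{k-1}\le C\,(0.42)^\nu\,\frac{t^2}{1-t}.
\]
\end{lemma}

\begin{proof}
We have $b_3<0.42$, and $b_k\le e/8<0.42$ for $k\ge4$. So Lemma \ref{moments}(i) takes care of the terms with $3\le k\le7$.

Let $\delta=(e/8)^\nu$. We claim that, for large $N$,
\begin{equation}\label{decay}
\eta\,j_N(\eta)^8\le\delta\qquad\text{for all }\eta>0 .
\end{equation}
Let $z$ be as in \eqref{jN}. Then $j_N=\prod_n(1-z^2/z_n^2)$, where the positive zeros $z_n$ of $J_{\nu-1}$ exceed $\nu-1$ and satisfy $\sum z_n^{-2}=1/(4\nu)$. For $z\le\nu-1$ it follows that $0<j_N\le e^{-z^2/(4\nu)}$. Using $\Gamma(\nu+1)\ge(\nu/e)^\nu$ and maximizing in $z$, we get
\[
\eta\,j_N^8\le\Big(\frac e\nu\Big)^{2\nu}\Big(\frac{z^2}4\Big)^\nu e^{-2z^2/\nu}\le\delta .
\]
For $z\ge\nu-1$, the bound $|J_{\nu-1}|\le1$ gives $|j_N|\le\frac z{2\nu}\eta^{-1/2}$, so that $\eta j_N^8\le(\frac z{2\nu})^8\eta^{-3}$. The last expression decreases in $z$. At $z=\nu-1$, its $\nu$-th root tends to $(4/e^2)^3<e/8$ as $\nu\to\infty$. This proves \eqref{decay}.

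Let $d\omega(r)=\frac18r^{-9/8}dr$, a probability measure on $(1,\infty)$. By \eqref{decay},
\[
|j_N(\eta)|\le\min\{1,(\delta/\eta)^{1/8}\}=\omega\{r:\ \delta r>\eta\}.
\]
By \eqref{sharp} we may assume that $u$ is radial. Fix $t$, and put $W(\Lambda)=\int_0^\Lambda|\widehat{u_t}(\lambda)|\,d\lambda$. Then \eqref{hankel} gives
\[
|u_t(v)|\le\int_1^\infty W(\delta r/v)\,d\omega(r).
\]
For $k\ge8$ we have $\big(\int r^{1/(2k)}d\omega\big)^{2k}=(1-4/k)^{-2k}\le2^{16}$. By Minkowski's inequality,
\[
\|u_t\|_{2k}^{2k}\le2^{16}\,\delta\int_0^\infty W(\Lambda)^{2k}\,\frac{d\Lambda}{\Lambda^2}.
\]
The function $h(s)=W(e^s-1)$ satisfies $h(0)=0$ and $\int_0^\infty h'(s)^2ds=Q(u_t)=1$. For such functions Moser \cite{Mo} proved that $\int_0^\infty e^{h(s)^2-s}ds\le C$. This means that
\[
\int_0^\infty e^{W(\Lambda)^2}\frac{d\Lambda}{(1+\Lambda)^2}\le C .
\]
We use this for $\Lambda\ge1$, and $W(\Lambda)^2\le\Lambda$ for $\Lambda\le1$. Summing over $k$ and using \eqref{ut}, we obtain
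\[
(1-t)\sum_{k\ge8}c_k(u)\,t^{k-1}\le C\delta\qquad\text{for }0<t<1 .
\]
For $t\ge\frac12$ this is the required bound. For $t\le\frac12$ the bound follows from the case $t=\frac12$, since $t^{k-1}\le4t^2\,2^{1-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Choose $N_0$ so that, for $N\ge N_0$, Lemma \ref{higher} applies and $C(0.42)^\nu<2^{-\nu}$. By \eqref{gauss},
\begin{equation}\label{best}
\sum_{k\ge2}c_k(u)\,t^{k-1}<\theta_N\,t+\theta_N\frac{t^2}{1-t}=\theta_N\,\frac t{1-t}.
\end{equation}
By \eqref{expand}, this is \eqref{strong} with $\theta_N$ in place of $0.99$. Dividing by $t$ and letting $t\to0$ shows that no number smaller than $\sup c_2=\theta_N$ can serve.

Again by \eqref{expand}, $S(\alpha)$ is the supremum of
\[
(1-t)\Big(\beta_0-\alpha+\beta_0\sum_{k\ge2}c_k(u)\,t^{k-1}\Big)
\]
over $u\ne0$ and $0<t<1$. This expression tends to $\beta_0-\alpha$ as $t\to0$. If $\beta_0-\alpha\ge\beta_0\theta_N$, then by \eqref{best} it is always strictly less than $\beta_0-\alpha$. In this case $S(\alpha)=\beta_0-\alpha$, and the supremum is not attained. If $\beta_0-\alpha<\beta_0\theta_N$, choose $u$ with $\beta_0c_2(u)>\beta_0-\alpha$. The expression then exceeds $\beta_0-\alpha$ for small $t$, so $S(\alpha)>\beta_0-\alpha$.
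\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun, \textit{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{AT} S. Adachi and K. Tanaka, \textit{Trudinger type inequalities in $\R^N$ and their best exponents}, Proc. Amer. Math. Soc. 128 (2000), 2051--2057.

\bibitem{A} D. R. Adams, \textit{A sharp inequality of J. Moser for higher order derivatives}, Ann. of Math. 128 (1988), 385--398.

\bibitem{B1} W. Beckner, \textit{Inequalities in Fourier analysis}, Ann. of Math. 102 (1975), 159--182.

\bibitem{B2} W. Beckner, \textit{Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.

\bibitem{CL} E. Carlen and M. Loss, \textit{Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. 2 (1992), 90--104.

\bibitem{CC} L. Carleson and S.-Y. A. Chang, \textit{On the existence of an extremal function for an inequality of J. Moser}, Bull. Sci. Math. 110 (1986), 113--127.

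\bibitem{CST} D. Cassani, F. Sani and C. Tarsi, \textit{Equivalent Moser type inequalities in $\R^2$ and the zero mass case}, J. Funct. Anal. 267 (2014), 4236--4263.

\bibitem{CZZ} D. Cassani, X. Zhang and R. Zhu, \textit{Uniqueness and nondegeneracy of extremals for the Trudinger-Moser inequality in the plane}, arXiv:2612.03450.

\bibitem{CLZ} L. Chen, G. Lu and M. Zhu, \textit{Existence and nonexistence of extremals for critical Adams inequalities in $\R^4$ and Trudinger-Moser inequalities in $\R^2$}, Adv. Math. 368 (2020), 107143.

\bibitem{CLZ2} L. Chen, G. Lu and M. Zhu, \textit{Existence and non-existence of extremals for critical Adams inequality in any even dimension}, J. Geom. Anal. 32 (2022).

\bibitem{DM} A. DelaTorre and G. Mancini, \textit{Improved Adams-type inequalities and their extremals in dimension $2m$}, arXiv:1711.00892.

\bibitem{Fl} M. Flucher, \textit{Extremal functions for the Trudinger-Moser inequality in 2 dimensions}, Comment. Math. Helv. 67 (1992), 471--497.

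\bibitem{FM} L. Fontana and C. Morpurgo, \textit{Sharp exponential integrability for critical Riesz potentials and fractional Laplacians on $\R^n$}, Nonlinear Anal. 167 (2018), 85--122.

\bibitem{FI} R. L. Frank and P. Ivanisvili, \textit{The sharp constant in the Chang-Marshall inequality}, arXiv:2610.15378.

\bibitem{IIW} N. Ikoma, M. Ishiwata and H. Wadade, \textit{Existence and non-existence of maximizers for the Moser-Trudinger type inequalities under inhomogeneous constraints}, Math. Ann. 373 (2019), 831--851.

\bibitem{I} M. Ishiwata, \textit{Existence and nonexistence of maximizers for variational problems associated with Trudinger-Moser type inequalities in $\R^N$}, Math. Ann. 351 (2011), 781--804.

\bibitem{LL} N. Lam and G. Lu, \textit{A new approach to sharp Moser-Trudinger and Adams type inequalities: a rearrangement-free argument}, J. Differential Equations 255 (2013), 298--325.

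\bibitem{LLZ} N. Lam, G. Lu and L. Zhang, \textit{Equivalence of critical and subcritical sharp Trudinger-Moser-Adams inequalities}, Rev. Mat. Iberoam. 33 (2017), 1219--1246.

\bibitem{LLZ2} N. Lam, G. Lu and L. Zhang, \textit{Existence and nonexistence of extremal functions for sharp Trudinger-Moser inequalities}, Adv. Math. 352 (2019), 1253--1298.

\bibitem{LS} E. Lenzmann and J. Sok, \textit{A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order}, Int. Math. Res. Not. (2021), 15040--15081.

\bibitem{LiSun} J. Li and W. Sun, \textit{A dual variational principle for the Moser-Trudinger inequality: existence, uniqueness and stability of extremals}, arXiv:2610.25375.

\bibitem{LR} Y. Li and B. Ruf, \textit{A sharp Trudinger-Moser type inequality for unbounded domains in $\R^n$}, Indiana Univ. Math. J. 57 (2008), 451--480.

\bibitem{Lieb} E. H. Lieb, \textit{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

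\bibitem{Lin} K.-C. Lin, \textit{Extremal functions for Moser's inequality}, Trans. Amer. Math. Soc. 348 (1996), 2663--2671.

\bibitem{LY} G. Lu and Y. Yang, \textit{Adams' inequalities for bi-Laplacian and extremal functions in dimension four}, Adv. Math. 220 (2009), 1135--1170.

\bibitem{MM} G. Mancini and L. Martinazzi, \textit{Extremals for fractional Moser-Trudinger inequalities in dimension 1 via harmonic extensions and commutator estimates}, Adv. Nonlinear Stud. 20 (2020), 599--632.

\bibitem{Mo} J. Moser, \textit{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. 20 (1971), 1077--1092.

\bibitem{R} B. Ruf, \textit{A sharp Trudinger-Moser type inequality for unbounded domains in $\R^2$}, J. Funct. Anal. 219 (2005), 340--367.

\bibitem{RS} B. Ruf and F. Sani, \textit{Sharp Adams-type inequalities in $\R^n$}, Trans. Amer. Math. Soc. 365 (2013), 645--670.

\bibitem{W} G. N. Watson, \textit{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

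\end{thebibliography}
\end{document}
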